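\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lcx}{\leq_{\mathrm{cx}}}
\newcommand{\gcx}{\geq_{\mathrm{cx}}}
\newcommand{\lst}{\leq_{\mathrm{st}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\numberwithin{equation}{section}
\journal{\phantom{.}}

\begin{document}

\begin{frontmatter}

\title{Polynomial inequalities for convex orders:\\
a complete criterion and a Hilbert type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

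\begin{abstract}
We characterize the polynomial inequalities that hold in the convex order whenever the variables
are replaced by stochastically ordered probability distributions and products by convolutions.
Ra\c{s}a's inequality for Bernstein polynomials and the Muirhead type inequality of Komisarski and
Rajba are of this kind. For forms of degree $N$ in $k$ variables, the criterion is an explicit finite
system of linear conditions on the coefficients. We use it to prove a counterpart of Hilbert's theorem
on sums of squares: all valid inequalities are positive combinations of multiples of quadratic ones
exactly when $k=2$, or $N=2$, or $N=3$ and $k\leq4$. In every other case we exhibit an inequality of a
new type. For three distributions, the multiples of finitely many inequalities never suffice.
For cubic forms, validity is coNP-complete and the number of extreme inequalities grows at least
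exponentially in $k$. Finally, we determine the numerical inequalities that pass to the convex order
after an arbitrarily small perturbation and multiplication by a common factor.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The Bernstein basic polynomials $b_{n,i}(x)=\binom ni x^i(1-x)^{n-i}$ are the weights of the binomial
distribution $B(n,x)$. I.\ Ra\c{s}a asked whether
\begin{equation}\label{eq:rasa}
\sum_{i,j=0}^n\bigl(b_{n,i}(x)-b_{n,i}(y)\bigr)\bigl(b_{n,j}(x)-b_{n,j}(y)\bigr)\,
\varphi\left(\tfrac{i+j}{2n}\right)\geq0
\end{equation}
for all $x,y\in[0,1]$ and all convex $\varphi$. The answer is positive, as J.\ Mrowiec, T.\ Rajba and
S.\ W\k{a}sowicz \cite{MRW} showed; another proof is due to U.\ Abel \cite{Abel}.
A.\ Komisarski and T.\ Rajba \cite{KR1} found that the only relevant property of $B(n,x)$ and $B(n,y)$
is their comparability in the usual stochastic order $\lst$. From their point of view,
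\eqref{eq:rasa} is the inequality $2x_1x_2\leq x_1^2+x_2^2$, read with distributions for variables,
convolution for multiplication and the convex order $\lcx$ for $\leq$. They proved that Muirhead's
inequality can be read in the same way, and later they obtained a more general sufficient condition.
For stochastically ordered distributions it reads as follows.

\begin{theorem}[\cite{KR2}]\label{th:KR}
Let $P$ and $Q$ be polynomials with non-negative coefficients such that
\begin{equation}\label{eq:KR}
Q-P=\sum_{i<j}(x_i-x_j)^2S_{ij},
\end{equation}
where the polynomials $S_{ij}$ have non-negative coefficients. Then
$P(\mu_1,\dots,\mu_k)\lcx Q(\mu_1,\dots,\mu_k)$ for all probability distributions $\mu_1,\dots,\mu_k$
that have finite first moments and are pairwise comparable in the order $\lst$.
\end{theorem}

Extensions of \eqref{eq:rasa} to convex functions of higher order were given by U.\ Abel and
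D.\ Leviatan \cite{AL} and in \cite{KR3}. On the other hand, the last example of \cite{KR1} shows that
$(x_1-x_2)^4\geq0$ has no version for the convex order. This leaves the general question, taken up in
\cite{KR2}: \emph{which polynomial inequalities hold in the convex order for all stochastically ordered
distributions?} The present paper answers it.

In Section 2, we give a necessary and sufficient condition, for any degree and any number of variables
(Theorem \ref{th:criterion}). It consists of finitely many explicit linear conditions on the
coefficients. Its proof identifies our problem with the comparison of symmetric arrays in the
convex-modular order of M.\ Meyer and B.\ Strulovici \cite{MS1}.

In Section 3, we ask when all valid inequalities are obtained from the quadratic ones by multiplying by
monomials and adding. Theorem \ref{th:hilbert} gives a list resembling that of D.\ Hilbert
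\cite{Hilbert} for sums of squares: binary forms, quadratic forms, and cubic forms in at most four
variables. The simplest inequality beyond this list is
\begin{equation}\label{eq:new}
4\,\mu*\nu^{*2}*\kappa+\nu^{*4}\ \lcx\ \mu^{*2}*\kappa^{*2}+2\,\mu*\nu^{*3}+2\,\nu^{*3}*\kappa
\qquad(\mu\lst\nu\lst\kappa).
\end{equation}
It was known from \cite{MS1} that, for general arrays, the convex-modular and the supermodular orders
agree in dimension two and differ in higher dimensions. In that language, Theorem \ref{th:hilbert}
gives the exact range in which they agree for symmetric arrays. We also determine when the condition
\eqref{eq:KR} is necessary.

In Section 4, we show that a much simpler answer is not to be expected. The valid inequalities for
three distributions are not finitely generated (Theorem \ref{th:nobasis}). For cubic forms, the
decision problem is coNP-complete, and there are at least $2^{ck}$ extreme inequalities in $k$
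variables (Theorem \ref{th:hard}).

In Section 5, we prove that numerical inequalities do pass to the convex order in a weaker sense. This
covers every symmetric homogeneous inequality that becomes an equality for equal variables
(Theorem~\ref{th:polya}).

\section{The criterion for convex orders}

For background on stochastic orders we refer to \cite{SS}. We write $\mu\lst\nu$ if the distribution
functions satisfy $F_\mu\geq F_\nu$, and $\mu\lcx\nu$ if $\int\varphi\,d\mu\leq\int\varphi\,d\nu$ for
every convex $\varphi\colon\R\to\R$. A \emph{chain} is a tuple $\mu=(\mu_1,\dots,\mu_k)$ of probability
distributions with finite first moments such that $\mu_1\lst\dots\lst\mu_k$. For
$R\in\R[x_1,\dots,x_k]$, the signed measure $R(\mu)$ is obtained by substituting $\mu_i$ for $x_i$ and
convolutions for products. A \emph{form} is a homogeneous polynomial. We put $[k]=\{1,\dots,k\}$ and
$\one=(1,\dots,1)$, and we always assume $k\geq2$.

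\begin{definition}
A polynomial $R$ is \emph{admissible} if $\int\varphi\,dR(\mu)\geq0$ for every chain $\mu$ and every
Lipschitz convex function $\varphi$. It is \emph{totally admissible} if it is admissible after every
permutation of the variables.
\end{definition}

Every convex function on $\R$ is an increasing limit of Lipschitz convex functions. Hence, if $P$ and
$Q$ have non-negative coefficients, then $Q-P$ is admissible exactly when $P(\mu)\lcx Q(\mu)$ for all
chains. Total admissibility corresponds in the same way to pairwise comparable distributions. Both
properties are preserved by sums and by multiplication by polynomials with non-negative coefficients.

\begin{definition}
A \emph{test function} on $[k]^N$ is a function
\[h(w)=g_1(w_1)+\dots+g_N(w_N),\]
where $g_1,\dots,g_N\colon[k]\to\R$ are non-decreasing. A form $R$ of degree $N$ has a unique expansion
$R=\sum_{w\in[k]^N}r_w\,x_{w_1}\cdots x_{w_N}$ in which $r_w$ is symmetric in $w_1,\dots,w_N$. We define
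\[L_h(R)=\sum_{w\in[k]^N}r_w\,|h(w)|.\]
\end{definition}

We shall use some standard facts about a finitely supported signed measure $\sigma$. Let
$K_\sigma(t)=\int(s-t)_+\,\sigma(ds)$, so that $K_\sigma''=\sigma$. If the mass and the first moment of
$\sigma$ are zero, then $K_\sigma$ vanishes outside the convex hull of the support of $\sigma$, and
\[2K_\sigma(t)=\int|s-t|\,\sigma(ds),\qquad 2\int K_\sigma(t)\,dt=\int s^2\,\sigma(ds).\]
We write $\sigma\gcx0$ if $\int\varphi\,d\sigma\geq0$ for all convex $\varphi$. This holds exactly when
the mass and the first moment are zero and $K_\sigma\geq0$. In particular,
\begin{equation}\label{eq:second}
\sigma\gcx0\quad\text{and}\quad\int s^2\,\sigma(ds)=0\qquad\Longrightarrow\qquad\sigma=0.
\end{equation}

\begin{lemma}\label{lm:homog}
Let $R$ be admissible and let $R_N$ be its homogeneous component of degree $N$. Then $R_N(\mu)\gcx0$
for every chain $\mu$ of finitely supported distributions.
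\end{lemma}

\begin{proof}
Let $p(t)=R(t,\dots,t)$. From $p(\delta_1)\gcx0$ we get $p'(1)=0$. The measure
$p(\frac12\delta_{-1}+\frac12\delta_1)$ has second moment $p'(1)$, so it vanishes by \eqref{eq:second}.
Thus $p=0$, that is, $R_N(\one)=0$ for all $N$.

Consequently, each $R_N(\mu)$ has mass zero. Let $m_N$ be its first moment; then $\sum_Nm_N=0$.
Translating all $\mu_i$ by $T$, we obtain
\[\sigma_T:=\sum_NR_N(\mu)*\delta_{NT}\gcx0.\]
For an integer $n\geq0$, the value $K_{\sigma_T}((n+\frac12)T)$ equals $\sum_{N>n}m_N$ if $T$ is large,
and $\sum_{N\leq n}m_N$ if $-T$ is large. These sums are non-negative and add up to zero, so all $m_N$
vanish. Therefore the functions $K_{R_N(\mu)}$ have compact supports. For large $T$ the function
$K_{\sigma_T}\geq0$ is a sum of their translates with disjoint supports, so each of them is
non-negative.\qed
\end{proof}

The next lemma is a polarization argument. Polarization usually destroys positivity, but here distant
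translations allow us to read off the multilinear term without any subtraction.

\begin{lemma}\label{lm:polar}
Let $R$ be a form of degree $N\geq1$ such that $R(\mu)\gcx0$ for every chain of finitely supported
distributions. Then $R(\one)=0$, $\nabla R(\one)=0$, and $L_h(R)\geq0$ for every test function $h$.
\end{lemma}

\begin{proof}
For $a_1\leq\dots\leq a_k$, the measure $R(\delta_{a_1},\dots,\delta_{a_k})$ has mass $R(\one)$ and
first moment $\sum_ia_i\,\partial_iR(\one)$. This gives the first two assertions.

Let $h$ be given by $g_1,\dots,g_N$. For $\mathbf m=(m_1,\dots,m_N)\in[N]^N$ put
\[\sigma_{\mathbf m}=\sum_{w\in[k]^N}r_w\,\delta_{g_{m_1}(w_1)+\dots+g_{m_N}(w_N)}.\]
For fixed $i$ and $j$ we have $\sum_{w:\,w_j=i}r_w=\partial_iR(\one)/N=0$. Hence $\sigma_{\mathbf m}$
has mass and first moment zero, and $K_{\sigma_{\mathbf m}}$ has compact support. Let $T>0$,
$t_m=T(N+1)^m$ and
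\[\mu_i=\frac1N\sum_{m=1}^N\delta_{g_m(i)+t_m}\qquad(i\in[k]).\]
This is a chain, and
\[R(\mu)=N^{-N}\sum_{\mathbf m\in[N]^N}\sigma_{\mathbf m}*\delta_{t_{m_1}+\dots+t_{m_N}}.\]
Put $t^*=t_1+\dots+t_N$. By uniqueness of expansions in base $N+1$, the shift $t_{m_1}+\dots+t_{m_N}$
differs from $t^*$ by at least $T$, unless $\mathbf m$ is a permutation of $(1,\dots,N)$. For a
permutation, the symmetry of $r_w$ gives $\sigma_{\mathbf m}=\sum_wr_w\delta_{h(w)}$. Therefore, for
large $T$,
\[0\leq2K_{R(\mu)}(t^*)=N!\,N^{-N}L_h(R),\]
as required.\qed
\end{proof}

\begin{theorem}\label{th:criterion}
A polynomial is admissible if and only if all its homogeneous components are admissible. No non-zero
form of degree less than $2$ is admissible. For a form $R$ of degree $N\geq2$ in $k$ variables, the
following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $R$ is admissible;
\item $R(\one)=0$, and $L_h(R)\geq0$ for every test function $h$;
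\item $R(\one)=0$, and
\[\sum_{w\in[k]^N}r_w\,\bigl|g_1(w_1)+\dots+g_N(w_N)\bigr|\geq0\]
for all non-decreasing $g_1,\dots,g_N\colon[k]\to\mathbb Z\cap[-N^{Nk},N^{Nk}]$.
\end{enumerate}
In particular, the admissible forms of degree $N$ in $k$ variables constitute a rational polyhedral
cone.
\end{theorem}

\begin{proof}
Lemma \ref{lm:polar} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial.

Assume (ii). For large $T$ we have $L_{h\pm T}(R)=\pm\sum_wr_wh(w)$, so this sum is zero. As
$L_{h-t}(R)\geq0$ for all $t$, we get $\sum_wr_w\varphi(h(w))\geq0$ for every test function $h$ and
every convex $\varphi$. We now use the monotone coupling, as in \cite{KR1}. Given a chain $\mu$, let
$U_1,\dots,U_N$ be independent and uniform on $(0,1)$, and let $g_m(i)=F_{\mu_i}^{-1}(U_m)$, where
$F^{-1}_{\mu_i}$ is the quantile function. This defines a random test function $h$ such that $h(w)$ has
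the distribution $\mu_{w_1}*\dots*\mu_{w_N}$. Taking expectations, we obtain (i).

Assume (iii). Every test function has a unique representation with $g_2(1)=\dots=g_N(1)=0$. We use the
remaining $D=N(k-1)+1$ values $g_m(i)$ as coordinates. For each choice of signs $\varepsilon_w$, the
inequalities
\[g_m(i+1)-g_m(i)\geq0,\qquad\varepsilon_wh(w)\geq0\]
define a polyhedral cone that contains no line. These cones cover the set of test functions, and
$h\mapsto L_h(R)$ is linear on each of them. An extreme ray of such a cone spans the kernel of a
$(D-1)\times D$ matrix of full rank, each row of which has at most $N$ non-zero entries, all equal to
$\pm1$. By Cramer's rule, the ray contains a non-zero integer vector with entries bounded in absolute
value by $N^{D-1}\leq N^{Nk}$. So $L_h(R)\geq0$ on all extreme rays, and (ii) follows.

The first two assertions follow from Lemmas \ref{lm:homog} and \ref{lm:polar} together with
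(ii)$\Rightarrow$(i).\qed
\end{proof}

\begin{remark}\label{rm:reversal}
Applying the theorem to all permutations of the variables, we obtain a criterion for total
admissibility. The \emph{reversal} $x_i\mapsto x_{k+1-i}$ always preserves admissibility. Indeed, it
permutes the functionals $L_h$, with $g_m(i)$ replaced by $-g_m(k+1-i)$.
\end{remark}

\section{The Hilbert type theorem for convex orders}

From now on $N\geq2$ and $d_i=x_{i+1}-x_i$ for $i\in[k-1]$. Let $\cE_{k,N}$ be the space of forms $R$
of degree $N$ with $\nabla R(\one)=0$. By Lemma \ref{lm:polar}, it contains all admissible forms of
degree $N$.

\begin{definition}
An \emph{elementary form} is the product of $d_id_j$ ($i\leq j$) and a monomial. A \emph{Ra\c{s}a form}
is a linear combination, with non-negative coefficients, of elementary forms of the same degree.
\end{definition}

Since $x_j-x_i=d_i+\dots+d_{j-1}$, every form of the shape \eqref{eq:KR} is a Ra\c{s}a form. In
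particular, this applies to the differences in Muirhead's inequality (see \cite{KR2}). Expanding in
$x_1,d_1,\dots,d_{k-1}$, we see that the elementary forms of degree $N$ span $\cE_{k,N}$. If
$R=\sum_{i\leq j}d_id_jS_{ij}$ with real polynomials $S_{ij}$, we put
\[c_{ij}(R)=S_{ij}(\one).\]
These numbers depend only on $R$, because $\sum_{i\leq j}c_{ij}(R)d_id_j$ is the quadratic term of the
Taylor expansion of $R$ at $\one$.

Elementary forms correspond to the elementary transformations used for the supermodular order in
\cite{MS2}. We need to know when $L_h$ is strictly positive on them.

\begin{definition}
A \emph{square} in $[k]^N$ is a set $\{w,\,w+e_m,\,w+e_{m'},\,w+e_m+e_{m'}\}$, where $e_m\neq e_{m'}$
are unit coordinate vectors. Its \emph{type} is the elementary form
$d_{w_m}d_{w_{m'}}\prod_{l\neq m,m'}x_{w_l}$. A test function $h$ \emph{cuts} this square if
\[h(w)<h(w+e_m),\qquad h(w)<h(w+e_{m'}),\qquad h(w)<0<h(w+e_m+e_{m'}).\]
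\end{definition}

\begin{lemma}\label{lm:cut}
\begin{itemize}
\item[{\rm\textbf{a)}}] If $A$ is elementary, then $L_h(A)\geq0$, with strict inequality exactly when
$h$ cuts a square of type $A$. In particular, all Ra\c{s}a forms are admissible.
\item[{\rm\textbf{b)}}] If $R\neq0$ is an admissible form, then the numbers $c_{ij}(R)$ are
non-negative and not all zero.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{a)} For $q\geq0$, the function $t\mapsto|t+q|-|t|$ is strictly increasing on $[-q,0]$ and
constant on either side of this interval. Hence, for $p,q\geq0$,
\begin{equation}\label{eq:four}
|t|-|t+p|-|t+q|+|t+p+q|\geq0,
\end{equation}
with strict inequality exactly when $p,q>0$ and $t<0<t+p+q$. The number $L_h(A)$ is the average, over
the $N!$ assignments of the factors of $A$ to the coordinates, of the mixed difference of $|h|$ on the
corresponding square. Each of these differences has the form \eqref{eq:four}.

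\textbf{b)} The test function $h(w)=1_{\{w_1>i\}}+1_{\{w_2>j\}}-1$ cuts exactly the squares with
$\{m,m'\}=\{1,2\}$, $w_1=i$ and $w_2=j$. On each of them the mixed difference of $|h|$ is $2$. Thus
$L_h$ is a positive multiple of $c_{ij}$ on $\cE_{k,N}$, and $c_{ij}(R)\geq0$.

Suppose that all $c_{ij}(R)$ vanish, and let $a_1<\dots<a_k$. Then
$R(e^{sa_1},\dots,e^{sa_k})=O(s^3)$ as $s\to0$, so $R(\delta_{a_1},\dots,\delta_{a_k})$ has second
moment zero. By \eqref{eq:second} this measure is zero, and hence $R(e^{a_1},\dots,e^{a_k})=0$. So $R$
vanishes on an open set, a contradiction.\qed
\end{proof}

We first construct admissible forms of a new kind. Each has two representations, and the test function
decides which of them proves the inequality.

\begin{lemma}\label{lm:examples}
The forms
\begin{align*}
G&=x_1^2x_3^2+2x_1x_2^3+2x_2^3x_3-4x_1x_2^2x_3-x_2^4,\\
H&=d_1d_4\,(x_2-x_3+x_4)+(d_1d_3+d_2d_3+d_2d_4)\,x_3
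\end{align*}
in three and five variables, respectively, are admissible. The form $H$ is not a Ra\c{s}a form. Nor is
$SG$, for any non-zero form $S$ with non-negative coefficients.
\end{lemma}

\begin{proof}
Direct expansion gives
\begin{align*}
G+d_2^2x_2^2&=d_1^2x_3^2+2d_2^2x_1x_2,\\
G+d_1^2x_2^2&=d_2^2x_1^2+2d_1^2x_2x_3,\\
H+d_3^2x_3&=d_3^2x_1+d_1d_3x_5+d_2d_3x_4+d_1d_4x_2+d_2d_4x_3,\\
H+d_2^2x_3&=d_2^2x_5+d_2d_4x_1+d_2d_3x_2+d_1d_4x_4+d_1d_3x_3.
\end{align*}
The right-hand sides are Ra\c{s}a forms. The point $(2,2,2,2)$ is the lowest vertex of every square of
type $d_2^2x_2^2$ and the highest vertex of every square of type $d_1^2x_2^2$. So no test function $h$
cuts squares of both types, and one of the first two identities gives $L_h(G)\geq0$. The same argument
with the point $(3,3,3)$ gives $L_h(H)\geq0$. By Theorem \ref{th:criterion}, both forms are admissible.

Suppose that $SG=d_1^2S_{11}+d_1d_2S_{12}+d_2^2S_{22}$, where the $S_{ij}$ have non-negative
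coefficients. Then $S_{12}(\one)=S(\one)\,c_{12}(G)=0$, so $S_{12}=0$. It follows that $G\geq0$ on
$(0,\infty)^3$. This is false, since $G(1,t,1)<0$ for large $t$.

Suppose that $H$ is a Ra\c{s}a form. The numbers $c_{ij}(H)$ show that its representation involves only
multiples of $d_1d_3$, $d_1d_4$, $d_2d_3$ and $d_2d_4$. We define a linear functional $\Lambda$ on the
cubic monomials in $x_1,d_1,\dots,d_4$ by
\[\Lambda(d_1d_2d_4)=\Lambda(d_1d_3^2)=1,\qquad\Lambda(d_1d_3d_4)=\Lambda(d_2^2d_4)=-1,\]
and $\Lambda=0$ on the others. Using $x_z=x_1+d_1+\dots+d_{z-1}$, we find that $\Lambda$ equals $1$ on
$d_1d_3x_4$, $d_1d_4x_3$ and $d_2d_4x_2$, and equals $0$ on the other seventeen elementary forms that
may occur. Thus $\Lambda(H)\geq0$. But the definition of $H$ gives $\Lambda(H)=-1$.\qed
\end{proof}

\begin{lemma}\label{lm:cubic}
Every admissible cubic form in four variables is a Ra\c{s}a form.
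\end{lemma}

\begin{proof}
Let $\mathcal S$ be the cone of linear functionals on $\cE_{4,3}$ that are non-negative on all
elementary forms. It is polyhedral and contains no line. By the \emph{support} of
$\Lambda\in\mathcal S$ we mean the set of elementary forms on which $\Lambda$ is positive. It suffices
to prove the following statement:
\begin{center}
$(*)$\quad the support of each non-zero $\Lambda\in\mathcal S$ contains the non-empty support of some
$L_h$.
\end{center}
Indeed, $(*)$ gives $\Lambda-\varepsilon L_h\in\mathcal S$ for small $\varepsilon>0$. So every extreme
ray of $\mathcal S$ is spanned by some $L_h$. Then all members of $\mathcal S$ are non-negative on
admissible forms, and Farkas' lemma finishes the proof.

We abbreviate $d_id_jx_z$ to $ijz$, and we put $[ijz]=\Lambda(d_id_jx_z)$. The identities
$d_id_j(x_{l+1}-x_l)=d_id_l(x_{j+1}-x_j)$ yield
\begin{equation}\label{eq:flow}
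\begin{aligned}
{}[123]+[221]&=[222]+[122],&\qquad[232]+[224]&=[223]+[233],\\
{}[122]+[112]&=[121]+[113],&[233]+[333]&=[234]+[332],\\
{}[113]+[132]&=[114]+[131],&[332]+[133]&=[134]+[331],
\end{aligned}
\end{equation}
and
\[\tau:=[124]-[123]=[133]-[132]=[232]-[231].\]
Table \ref{tab} lists test functions $h(w)=g_1(w_1)+g_2(w_2)+g_3(w_3)-t$, where $g_m$ is written as the
word $g_m(1)g_m(2)g_m(3)g_m(4)$. The supports are read off from Lemma \ref{lm:cut}a. Outside rows 19
and 22 all increments are $0$ or $1$, so a square is cut exactly when both its increments are $1$ and
$h=-1$ at its lowest vertex.

\begin{table}[ht]
\centering\small
\begin{tabular}{rlcccc}
\hline
 & support of $L_h$ & $g_1$ & $g_2$ & $g_3$ & $t$\\
\hline
1 & 111 & 0111 & 0111 & 0111 & 1\\
\hline
2 & 112, 121 & 0122 & 0122 & 0122 & 2\\
3 & 112, 113, 114 & 0111 & 0111 & 0111 & 2\\
4 & 112, 113, 131 & 0112 & 0112 & 0112 & 2\\
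\hline
5 & 221, 222 & 0011 & 0011 & 0011 & 1\\
6 & 221, 122, 121 & 0111 & 0011 & 0011 & 1\\
7 & 221, 122, 113, 114 & 0122 & 0122 & 0122 & 3\\
8 & 221, 122, 113, 131 & 0123 & 0123 & 0123 & 3\\
\hline
9 & 124, 123, 222 & 0122 & 0122 & 0122 & 4\\
10 & 124, 123, 122, 121 & 0111 & 0011 & 0000 & 1\\
11 & 124, 123, 122, 113, 114 & 0111 & 0111 & 0011 & 2\\
12 & 124, 123, 122, 113, 131 & 0111 & 0111 & 0012 & 2\\
\hline
13 & 132, 131, 133, 134 & 0111 & 0001 & 0000 & 1\\
14 & 132, 114, 133, 134 & 0111 & 0111 & 0001 & 2\\
15 & 132, 131, 133, 331 & 0111 & 0001 & 0001 & 1\\
16 & 132, 114, 133, 331 & 0112 & 0112 & 0112 & 3\\
\hline
17 & 124, 133, 134, 232, 233, 234 & 0111 & 0011 & 0001 & 2\\
18 & 124, 133, 331, 232, 233, 234 & 0111 & 0012 & 0012 & 3\\
19 & 124, 133, 134, 232, 223 & 0234 & 0234 & 0234 & 8\\
20 & 124, 133, 331, 232, 223 & 0123 & 0123 & 0123 & 5\\
21 & 124, 133, 134, 232, 233, 332 & 0122 & 0112 & 0112 & 4\\
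22 & 124, 133, 331, 232, 233, 332 & 0124 & 0124 & 0124 & 6\\
\hline
\end{tabular}
\caption{Test functions for cubic forms in four variables.}\label{tab}
\end{table}

The reversal of Remark \ref{rm:reversal} sends $ijz$ to $(4-j)(4-i)(5-z)$ and changes the sign of
$\tau$. So we may assume $\tau\geq0$.

Let $\tau>0$. Then the support of $\Lambda$ contains $124$, $133$ and $232$. By the right column of
\eqref{eq:flow}, it contains one of $134$, $331$, and also one of the sets $\{223\}$, $\{233,234\}$,
$\{233,332\}$. The six possibilities are rows 17--22.

Let $\tau=0$. Using the reversal if necessary, we may assume that the support contains one of the
twelve forms $11z$, $12z$ ($z\in[4]$), $131$, $132$, $221$, $222$. If it contains $111$, we use row 1.
Otherwise, since $[124]=[123]$, some term in the left column of \eqref{eq:flow} is positive. Read these
three equations as the conservation laws of a flow through three consecutive nodes, with incoming edges
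on the left and outgoing edges on the right. The inner edges are $122$ and $113$. A non-zero flow is
positive along some path that enters the network and leaves it. The path enters by $112$, $221$, $123$
or $132$. In the first two cases it is one of rows 2--8. In the third case $[124]=[123]>0$, and we get
one of rows 9--12. In the last case it leaves by $114$ or $131$. Moreover $[133]=[132]>0$, so $[134]>0$
or $[331]>0$, and we get one of rows 13--16. This proves $(*)$.\qed
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{th:hilbert}
Let $k,N\geq2$. Every admissible form of degree $N$ in $k$ variables is a Ra\c{s}a form if and only if
\[k=2,\qquad\text{or}\qquad N=2,\qquad\text{or}\qquad(k,N)\in\{(3,3),(4,3)\}.\]
\end{theorem}

\begin{proof}
Let $R$ be admissible. If $k=2$, then $R=\sum_js_j\,d_1^2x_1^{N-2-j}x_2^j$ with real $s_j$. The squares
cut by $h(w)=\#\{m:w_m=2\}-j-1$ are exactly those of type $d_1^2x_1^{N-2-j}x_2^j$, so $s_j\geq0$.
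If $N=2$, then $R=\sum_{i\leq j}c_{ij}(R)d_id_j$, and Lemma \ref{lm:cut}b applies.

Adding unused variables $x_{k+1},x_{k+2},\dots$ does not affect admissibility. It does not affect the
property of being a Ra\c{s}a form either, because we may set the new variables equal to $x_k$. Hence
Lemma \ref{lm:cubic} covers the pairs $(3,3)$ and $(4,3)$. In the remaining cases, Lemma
\ref{lm:examples} supplies a counterexample: $x_1^{N-4}G$ if $k\geq3$ and $N\geq4$, and $H$ if $k\geq5$
and $N=3$.\qed
\end{proof}

In particular, a polynomial in two variables is admissible exactly when it is the product of
$(x_1-x_2)^2$ and a polynomial with non-negative coefficients. For two distributions, therefore,
Ra\c{s}a's inequality generates all the others. We also obtain the range in which Theorem \ref{th:KR}
has a converse.

\begin{corollary}\label{cor:KR}
Every totally admissible form $R$ satisfies $\partial_i\partial_jR(\one)\leq0$ for $i\neq j$. All
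totally admissible forms of degree $N$ in $k$ variables have a representation \eqref{eq:KR} if and only
if $k=2$ or $N=2$.
\end{corollary}

\begin{proof}
The number $-\partial_1\partial_kR(\one)$ is a positive multiple of $c_{1,k-1}(R)\geq0$. Permuting the
variables gives the first assertion. It settles the case $N=2$, in which
$R=-\frac12\sum_{i<j}\partial_i\partial_jR(\one)\,(x_i-x_j)^2$. The case $k=2$ is contained in Theorem
\ref{th:hilbert}.

Let $k,N\geq3$. The form
\[C=x_1^2x_2+x_2^2x_3+x_3^2x_1-3x_1x_2x_3=d_1^2x_3+d_1d_2x_1+d_2^2x_1\]
is admissible and invariant under cyclic shifts of $x_1,x_2,x_3$. By Remark \ref{rm:reversal} it is
totally admissible, and so is $x_1^{N-3}C$. If the latter form had a representation \eqref{eq:KR}, it
would dominate on $(0,\infty)^k$ a positive multiple of $(x_i-x_j)^2X$ for some monomial $X$ and some
$i\neq j$. Its Newton polytope would then contain that of $(x_i-x_j)^2X$, and hence three collinear
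lattice points. But this polytope is a triangle whose only lattice points are the vertices and the
centroid.\qed
\end{proof}

\begin{example}
The admissibility of $G$ is the inequality \eqref{eq:new}. For binomial distributions it gives a
three-point companion of \eqref{eq:rasa}: if $0\leq x\leq y\leq z\leq1$, then
\begin{multline*}
4\,B(n,x)*B(2n,y)*B(n,z)+B(4n,y)\\
\lcx B(2n,x)*B(2n,z)+2\,B(n,x)*B(3n,y)+2\,B(3n,y)*B(n,z).
\end{multline*}
One may equally use any of the stochastically ordered families of Poisson, negative binomial, gamma,
beta or Gaussian distributions considered in \cite{KR1}.
\end{example}

\section{The complexity of the Ra\c{s}a type inequalities}

One could try to repair the negative part of Theorem \ref{th:hilbert} by adding a few more forms, such
as $G$, to the quadratic ones. This fails already for three distributions.

\begin{theorem}\label{th:nobasis}
For all admissible polynomials $A_1,\dots,A_p$ in three variables, there is an admissible form in three
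variables that cannot be written as $\sum_jS_jA_j$ with polynomials $S_j$ having non-negative
coefficients.
\end{theorem}

\begin{proof}
By Theorem \ref{th:criterion}, we may assume that the $A_j$ are non-zero forms. The $M$th convolution
powers of the members of a chain again constitute a chain. So $G_M=G(x_1^M,x_2^M,x_3^M)$ is admissible.
We define a linear functional $\Lambda_M$ on the forms of degree $4M$ by
\[\Lambda_M\bigl(x_1^ax_2^{4M-a-b}x_3^b\bigr)=F\left(\tfrac aM,\tfrac bM\right),\qquad
F(u,v)=8^{-u-v}-9uv.\]
The term $9uv$ contributes nothing to $\Lambda_M(G_M)$, so $\Lambda_M(G_M)=G(\frac18,1,\frac18)<0$.

Let $X=x_1^ax_2^cx_3^b$ be a monomial such that $XA_j$ has degree $4M$. As $A_j$ and its gradient
vanish at $\one$, Taylor's formula gives
\[M^2\Lambda_M(XA_j)=c_{11}(A_j)\,F_{uu}-c_{12}(A_j)\,F_{uv}+c_{22}(A_j)\,F_{vv}+O(1/M),\]
where the derivatives are taken at $(a/M,b/M)$ and the error is uniform in $X$ and $j$. The functions
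$F_{uu}$, $-F_{uv}$ and $F_{vv}$ have a positive lower bound on $[0,4]^2$. By Lemma \ref{lm:cut}b, all
the numbers $\Lambda_M(XA_j)$ are positive when $M$ is large. For such $M$, the form $G_M$ has no
representation $\sum_jS_jA_j$.\qed
\end{proof}

We turn to cubic forms in many variables. The aim is to find a face of the cone generated by the
functionals $L_h$ that encodes all cuts of a graph.

Let $m\geq3$, $n=3m+1$, $I=\{-n,\dots,n\}$ and $k\geq6n+3=18m+9$. We denote the first $6n+3$ variables,
in their order, by
\[X_{-n},\dots,X_n,\quad Y_{-n},\dots,Y_n,\quad Z_{-n},\dots,Z_n.\]
In the rest of this section, $f$ stands for a test function on $I^3$, that is, $f(i,j,l)=a_i+b_j+c_l$
with non-decreasing sequences $a,b,c$. For a trilinear form $R=\sum\rho_{ijl}X_iY_jZ_l$ we put
\[R[f]=\sum\rho_{ijl}\,|f(i,j,l)|.\]
On trilinear forms, each $L_h$ is the average of six functionals $R\mapsto R[f]$. They are obtained by
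restricting $g_1,g_2,g_3$, in all possible orders, to the three blocks of variables. Conversely, each
functional $R\mapsto R[f]$ is the restriction of some $L_h$: take $g_1=g_2=g_3$ equal to $a-T$, $b$ and
$c+T$ on the three blocks, with $T$ large, and continue them as constants.

To each square in $I^3$ there corresponds a trilinear elementary form, such as
$(X_{i+1}-X_i)(Y_{j+1}-Y_j)Z_l$. By \eqref{eq:four}, its value at $f$ is positive if $f$ cuts the
square, and zero otherwise. The \emph{level} of a point is the sum of its coordinates, and the level of
a square is that of its lowest vertex. Let $\Pi_0$ be the sum of the forms corresponding to all squares
whose level is not in $\{-2,-1,0\}$.

\begin{lemma}\label{lm:rigid}
If $\Pi_0[f]=0$ and $f$ cuts at least one square, then
\begin{equation}\label{eq:signs}
f\geq0\ \text{ at all points of positive level},\qquad f\leq0\ \text{ at all points of negative level}.
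\end{equation}
\end{lemma}

\begin{proof}
The assumptions are invariant under permutations of the coordinates and under replacing $f(w)$ by
$-f(-w)$. So it is enough to exclude $f(w)<0$ at a point $w$ of positive level. Suppose that $w$ is
such a point.

Since some square is cut, $f(n,n,n)>0$. No square in the box between $w$ and $(n,n,n)$ is cut, so on
this box $|f|$ is a sum of functions of single coordinates. One of the increments $p=a_n-a_{w_1}$,
$q=b_n-b_{w_2}$, $r=c_n-c_{w_3}$ is positive, say $p$. Equality holds in \eqref{eq:four} for $t=f(w)$
and the increments $p$ and $q+r$. Hence $q+r=0$, and $f(w_1,n,n)<0$. We may therefore choose $i_0$ with
\[f(i_0,n,n)\leq0<f(i_0+1,n,n).\]
Let $j_0$ and $l_0$ be the least indices with $b_{j_0}=b_n$ and $c_{l_0}=c_n$. As some square is cut,
$b$ and $c$ are not both constant; say $j_0>-n$. For every $l\geq l_0$, the square in the first two
directions with the lowest vertex $(i_0,j_0-1,l)$ is cut. Only three levels are allowed, so
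$l_0\geq n-2>-n$. Exchanging the roles of $b$ and $c$, we get $j_0\geq n-2$. But then the above square
with $l=n$ has level at least $n-3>0$, a contradiction.\qed
\end{proof}

For a point $w=(i,j,l)\in I^3$ of level zero with $|i|,|j|<n$, let
\[A_w=\bigl((X_i-X_{i-1})(Y_j-Y_{j-1})+(X_{i+1}-X_i)(Y_{j+1}-Y_j)\bigr)Z_l.\]
If \eqref{eq:signs} holds, then the two summands have the values $2\max(f(w),0)$ and $2\max(-f(w),0)$
at $f$. Hence
\begin{equation}\label{eq:read}
A_w[f]=2|f(w)|.
\end{equation}
For $p,q\in[m]$ we put $A_{pq}=A_{(p,q,-p-q)}$, and we define the Ra\c{s}a form
\[\Pi=\Pi_0+\sum_{p=1}^mA_{pp}+\sum_{s=2}^{2m}\bigl(A_{(s+m,-m,-s)}+A_{(s+m,-m-1,1-s)}\bigr).\]

\begin{lemma}\label{lm:metric}
The vectors $(A_{pq}[f])_{p<q}$ with $\Pi[f]=0$ are exactly the vectors $(|\alpha_p-\alpha_q|)_{p<q}$
with $\alpha\in\R^m$.
\end{lemma}

\begin{proof}
Let $\Pi[f]=0$. If $f$ cuts no square, we take $\alpha=0$. Otherwise \eqref{eq:read} holds by Lemma
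\ref{lm:rigid}. The last sum in $\Pi$ gives $c_{1-s}-c_{-s}=b_{-m}-b_{-m-1}$ for $2\leq s\leq2m$. So
$c_{-s}$ is an affine function of $s\in[2m]$, and $2f(p,q,-p-q)=\alpha_p+\beta_q$ for some
$\alpha,\beta\in\R^m$. The terms $A_{pp}$ give $\beta=-\alpha$. Thus $A_{pq}[f]=|\alpha_p-\alpha_q|$.

Conversely, let $\alpha\in\R^m$, put $\alpha_i=0$ for $i\in I\setminus[m]$, and let
\[f(i,j,l)=T(i+j+l)+\tfrac12(\alpha_i-\alpha_j).\]
For large $T$ this is a test function satisfying \eqref{eq:signs}, so $\Pi_0[f]=0$. By \eqref{eq:read},
the other terms of $\Pi[f]$ vanish too, and $A_{pq}[f]=|\alpha_p-\alpha_q|$.\qed
\end{proof}

The \emph{cut vectors} are the vectors $(|\alpha_p-\alpha_q|)_{p<q}$ with $\alpha\in\{0,1\}^m$. They
generate the \emph{cut cone}, and their convex hull is the \emph{cut polytope}. Since
$|\alpha_p-\alpha_q|=\int|1_{\{\alpha_p>t\}}-1_{\{\alpha_q>t\}}|\,dt$, the vectors of Lemma
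\ref{lm:metric} also generate the cut cone. We use two known results.
\begin{enumerate}[\upshape(A)]
\item Given integers $\omega_{pq}$, it is NP-complete to decide whether
$\sum_{p<q}\omega_{pq}y_{pq}>0$ for some cut vector $y$. See V.\ Froese, M.\ Grillo and M.\ Skutella
\cite{FGS}, who use this problem to show that deciding the sign of a two-layer ReLU network is hard.
\item There is $c_0>0$ such that, for large $m$, every system of linear equations and inequalities whose
solution set is mapped linearly onto the cut polytope on $m$ points contains at least $2^{c_0m}$
inequalities (S.\ Fiorini, S.\ Massar, S.\ Pokutta, H.\,R.\ Tiwary and R.\ de Wolf \cite{FMPTW}).
\end{enumerate}

\begin{theorem}\label{th:hard}
\begin{itemize}
\item[{\rm\textbf{a)}}] Deciding whether a cubic form with integer coefficients is admissible is
coNP-complete.
\item[{\rm\textbf{b)}}] There is $c>0$ such that, for all large $k$, the cone of admissible cubic forms
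in $k$ variables has at least $2^{ck}$ extreme rays.
\item[{\rm\textbf{c)}}] For every $r$ there is an admissible cubic form that is not a sum of admissible
forms involving at most $r$ variables each.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{a)} The problem is in coNP by Theorem \ref{th:criterion}(iii), since the values of
$g_1,g_2,g_3$ have $O(k)$ digits. Given integers $\omega_{pq}$ ($1\leq p<q\leq m$), let $k=18m+9$,
$B=3^{3k}$ and
\[R=12B\Bigl(\sum_{p<q}|\omega_{pq}|\Bigr)\,\Pi-\sum_{p<q}\omega_{pq}A_{pq}.\]
This form is computable in polynomial time, and $R(\one)=0$. If $\sum\omega_{pq}y_{pq}>0$ for a cut
vector $y$, then Lemma \ref{lm:metric} gives $f$ with $R[f]<0$, so $R$ is not admissible.

Suppose that there is no such cut vector. To prove that $R$ is admissible, it suffices by Theorem
\ref{th:criterion} to check $R[f]\geq0$ for integer sequences $a,b,c$ bounded by $B$ in absolute value.
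If $\Pi[f]=0$, this follows from Lemma \ref{lm:metric}. Otherwise $\Pi[f]\geq1$, and it follows from
$0\leq A_{pq}[f]\leq12B$. Now (A) proves the claim.

\textbf{b)} Take the largest $m$ with $18m+9\leq k$. The cone of admissible cubic forms is polyhedral,
and by Lemma \ref{lm:cut}b it contains no line. Let $e$ be the number of its extreme rays. Its dual
cone $\mathcal T\subset\cE_{k,3}^*$ is defined by $e$ inequalities, and by Theorem \ref{th:criterion}
it is generated by the functionals $L_h$. By Lemma \ref{lm:metric}, the map
$\Lambda\mapsto y=(\Lambda(A_{pq}))_{p<q}$ sends the face $\{\Lambda\in\mathcal T:\Lambda(\Pi)=0\}$
onto the cut cone.

We add the equations $y_{1m}=1$ and $y_{1p}+y_{pm}=y_{1m}$ for $1<p<m$. Every cut vector satisfies
$y_{1p}+y_{pm}\geq y_{1m}$. For a non-zero cut vector, equality holds for all $p$ exactly when
$y_{1m}=1$. So the equations select the convex hull of the cut vectors with $y_{1m}=1$. Forgetting the
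point $m$, we obtain the cut polytope on $m-1$ points. By (B), $e\geq2^{c_0(m-1)}$.

\textbf{c)} A chain indexed by a subset of $[k]$ can be extended to $[k]$ by repeating its members. So
a form involving only $r$ of the variables is admissible exactly when it is admissible as a form in
those variables. By Theorem \ref{th:criterion}, the sums of such cubic forms constitute a cone with
$O(k^r)$ generators. By b), for large $k$ it is not the whole cone of admissible cubic forms.\qed
\end{proof}

\begin{remark}
The degree three is the least possible here. By Theorem \ref{th:hilbert}, the cone of admissible
quadratic forms has just $\binom k2$ extreme rays, and membership in it is decided by the signs of the
numbers $c_{ij}(R)$.
\end{remark}

\section{The P\'olya type theorem for convex orders}

We return to the expectation, discussed at the end of \cite{KR1}, that inequalities for non-negative
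numbers should pass to the convex order. The next theorem gives a sense in which it is correct. We
write
\[s=x_1+\dots+x_k,\qquad V=\sum_{i<j}(x_i-x_j)^2.\]
The tool is P\'olya's theorem (\cite{HLP}, Theorem 56): if a form $S$ is positive on the simplex
$\Delta=\{x\in[0,\infty)^k:s=1\}$, then $s^MS$ has positive coefficients for all large $M$.

\begin{theorem}\label{th:polya}
Let $R$ be a form of degree $N\geq2$ with $R(\one)=0$, and let $R_\varepsilon=R+\varepsilon s^{N-2}V$.
The following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $R\geq0$ on $[0,\infty)^k$, and $\partial_i\partial_jR(\one)\leq0$ for $i\neq j$;
\item for every $\varepsilon>0$ there is $M$ such that $s^MR_\varepsilon$ has a representation
\eqref{eq:KR};
\item for every $\varepsilon>0$ there is $M$ such that $s^MR_\varepsilon$ is totally admissible.
\end{enumerate}
If $R$ is symmetric, then the condition on the derivatives in {\rm(i)} may be omitted.
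\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) is Theorem \ref{th:KR}.

Assume (iii). Point masses and the function $\varphi(t)=e^t$ show that $R_\varepsilon\geq0$ on
$(0,\infty)^k$. Hence $\nabla R_\varepsilon(\one)=0$, and Corollary \ref{cor:KR} gives
\[k^M\partial_i\partial_jR_\varepsilon(\one)=\partial_i\partial_j(s^MR_\varepsilon)(\one)\leq0
\qquad(i\neq j).\]
Letting $\varepsilon\to0$, we obtain (i).

Assume (i). Then $\one$ is a local minimum of $R_\varepsilon$, so $R_\varepsilon\in\cE_{k,N}$. The
forms $(x_i-x_j)^2$ span $\cE_{k,2}$. Therefore $R_\varepsilon=\sum_{i<j}(x_i-x_j)^2T_{ij}$ with real
forms $T_{ij}$ of degree $N-2$, and
$T_{ij}(\one)=-\frac12\partial_i\partial_jR_\varepsilon(\one)>0$. Let $W=s^2-V/k$. On $\Delta$ we have
$0<W\leq1$, and $W=1$ only at the centre. For $J\geq1$ put
\[S_{ij}=W^JT_{ij}+\frac{R_\varepsilon}k\sum_{l=0}^{J-1}W^ls^{2(J-1-l)}.\]
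These are forms, and
\[\sum_{i<j}(x_i-x_j)^2S_{ij}=W^JR_\varepsilon+(s^{2J}-W^J)R_\varepsilon=s^{2J}R_\varepsilon.\]
Choose an open neighbourhood of the centre of $\Delta$ on which all $T_{ij}$ are positive. There
$S_{ij}>0$ for every $J$. On the rest of $\Delta$, the form $R_\varepsilon$ has a positive lower bound,
while $W^JT_{ij}\to0$ uniformly as $J\to\infty$. So all $S_{ij}$ are positive on $\Delta$ for large
$J$, and P\'olya's theorem gives (ii).

Finally, if $R$ is symmetric and non-negative on $[0,\infty)^k$, then the quadratic term of its Taylor
expansion at $\one$ is a non-negative multiple of $V$. This implies the condition on the
derivatives.\qed
\end{proof}

\begin{example}
Neither the perturbation nor the factor can be dropped. Consider the form $R=(x_1-x_2)^4$ from
\cite{KR1}. No form $s^MR$ is admissible, because $c_{11}(s^MR)=0$ (Lemma \ref{lm:cut}b). By Theorem
\ref{th:hilbert}, the form
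\[R_\varepsilon=(x_1-x_2)^2\bigl((x_1-x_2)^2+\varepsilon(x_1+x_2)^2\bigr)\]
is admissible only for $\varepsilon\geq1$. Yet, for every $\varepsilon>0$, the form $s^MR_\varepsilon$
is admissible as soon as $M$ is large enough.
\end{example}

\begin{thebibliography}{99}

\bibitem{Abel} U.\ Abel, An inequality involving Bernstein polynomials and convex functions,
J.\ Approx.\ Theory 222 (2017) 1--7.

\bibitem{AL} U.\ Abel, D.\ Leviatan, An extension of Ra\c{s}a's conjecture to $q$-monotone functions,
Results Math.\ 75 (2020).

\bibitem{FMPTW} S.\ Fiorini, S.\ Massar, S.\ Pokutta, H.\,R.\ Tiwary, R.\ de Wolf, Exponential lower
bounds for polytopes in combinatorial optimization, J.\ ACM 62 (2015), Article 17.

\bibitem{FGS} V.\ Froese, M.\ Grillo, M.\ Skutella, Complexity of injectivity and verification of ReLU
neural networks, arXiv:2405.19805.

\bibitem{HLP} G.\,H.\ Hardy, J.\,E.\ Littlewood, G.\ P\'olya, Inequalities, 2nd ed., Cambridge
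University Press, 1952.

\bibitem{Hilbert} D.\ Hilbert, Ueber die Darstellung definiter Formen als Summe von Formenquadraten,
Math.\ Ann.\ 32 (1888) 342--350.

\bibitem{KR1} A.\ Komisarski, T.\ Rajba, Muirhead inequality for convex orders and a problem of
I.\ Ra\c{s}a on Bernstein polynomials, J.\ Math.\ Anal.\ Appl.\ 458 (2018); arXiv:1703.10634.

\bibitem{KR2} A.\ Komisarski, T.\ Rajba, Convex order for convolution polynomials of Borel measures,
J.\ Math.\ Anal.\ Appl.\ 478 (2019); arXiv:1811.03827.

\bibitem{KR3} A.\ Komisarski, T.\ Rajba, On the Ra\c{s}a inequality for higher order convex functions,
Results Math.\ 76 (2021), Article 103.

\bibitem{MS1} M.\ Meyer, B.\ Strulovici, Increasing interdependence of multivariate distributions,
J.\ Econom.\ Theory 147 (2012) 1460--1489.

\bibitem{MS2} M.\ Meyer, B.\ Strulovici, The supermodular stochastic ordering, CMS-EMS Discussion Paper
1563, Northwestern University, 2013.

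\bibitem{MRW} J.\ Mrowiec, T.\ Rajba, S.\ W\k{a}sowicz, A solution to the problem of Ra\c{s}a connected
with Bernstein polynomials, J.\ Math.\ Anal.\ Appl.\ 446 (2017); arXiv:1604.07381.

\bibitem{SS} M.\ Shaked, J.\,G.\ Shanthikumar, Stochastic Orders, Springer, New York, 2007.

\end{thebibliography}

\end{document}
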